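\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bn}{\mathbf n}
\newcommand{\Sb}{\overline\Sigma}
\newcommand{\ul}{\underline u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bfseries Scalar-Flat Hypersurfaces of Finite Total Curvature\\[0.2em]
with Many Ends and Handles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
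\end{center}

\begin{center}
\begin{minipage}{0.94\textwidth}
\small\noindent\textbf{Abstract}\quad
For all $n\geq3$, $k\geq3$ and $b\geq0$, we construct a complete scalar-flat
hypersurface immersed in $\R^{n+1}$ with finite total curvature, $k$
Schwarzschild ends and $b$ handles. In $\R^4$ we also show that any masses
and distinct coplanar axes satisfying the necessary balancing condition
occur for the ends. The proofs reduce the problem to a Monge--Amp\`ere
equation on a convex polygon.
\end{minipage}
\end{center}

\section{Introduction}

Complete minimal hypersurfaces of finite total curvature form a large
class. Besides the plane and the catenoid, it contains the $k$-noids of
Jorge--Meeks~\cite{JM}. Cos\'in--Ros~\cite{CR} described the Alexandrov
embedded surfaces of genus zero with coplanar ends by their flux polygons,
and Mazet~\cite{Mazet} treated the existence problem in genus one.
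Fakhi--Pacard~\cite{FP} obtained examples with many ends in higher
dimensions. We study the corresponding existence problem for zero scalar
curvature, where the equation is fully nonlinear and only degenerate
elliptic.

All hypersurfaces are smooth, connected and immersed. For
$F:(M^n,g)\to\R^{n+1}$, $n\geq3$, with unit normal $\nu$, we write
$A=\dd\nu$, $H=n^{-1}\tr A$ and $P_1=nHI-A$. The scalar curvature is
$R=2\sigma_2(A)=n^2H^2-|A|^2$. When $R=0$, the total curvature
$\int_M|A|^n$ is therefore a constant multiple of $\int_M|H|^n$.
A \emph{Schwarzschild end} with \emph{axis} $\bn\in\Sph^n$ and \emph{mass}
$m>0$ is a graph $\{x+w(x)\bn\}$ over the exterior of a ball in
$\bn^\perp$ such that, with $\hat x=x/|x|$,
\begin{equation}\label{eq:end}
Dw=\sqrt{2m}\,|x|^{1-n/2}\bigl(\hat x+o(1)\bigr),\qquad
D^2w=\sqrt{2m}\,|x|^{-n/2}\Bigl(I-\frac n2\,\hat x\otimes\hat x+o(1)\Bigr).
\end{equation}
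By a \emph{$k$-noid} we mean a scalar-flat hypersurface without boundary
which is the union of a compact set and $k$ Schwarzschild ends. It is
complete and properly immersed, and $\int_M|H|^n<\infty$. The rotational
Schwarzschild hypersurface is a $2$-noid.

Earlier work on this class concerns mainly rigidity.
Hounie--Leite~\cite{HL} proved that an embedded elliptic scalar-flat
hypersurface with two regular ends is rotational. Following
Li--Xu--Zhou~\cite{LXZ}, Zhou~\cite{Zhou1} proved that a complete
scalar-flat hypersurface with small $\int_M|H|^n$ is a hyperplane. In
\cite{Zhou2}, he bounded the number of ends and the rank of $\pi_1$ of any
complete immersion by its total curvature. On the side of existence, there
are the asymptotically conical examples of Palmas~\cite{Palmas} and
Sato~\cite{Sato}, which have infinite total curvature, and the local
perturbations of cones of de Lira--Soret~\cite{LS}, who point out the
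difficulty of global constructions. As far as we know, hyperplanes and
Schwarzschild hypersurfaces have been the only complete examples of finite
total curvature.

Our main result shows that rigidity fails, in every dimension, as soon as
three ends are allowed.

\begin{theorem}[Ends and handles]\label{thm:main}
Let $n\geq3$, $k\geq3$ and $b\geq0$. There is a real-analytic $k$-noid in
$\R^{n+1}$ with $H>0$ which is diffeomorphic to
\begin{equation}\label{eq:topology}
\#_b\,(\Sph^1\times\Sph^{n-1})\setminus\{k\text{ points}\},
\end{equation}
where the empty connected sum is $\Sph^n$. More precisely, let
$P\subset\R^2$ be a convex $k$-gon whose vertices have distinct first
coordinates. For every sufficiently small $\delta>0$, the axes and masses
can be taken to be the outer normals and side lengths of
$P_\delta=\{(z_1,\delta z_2):z\in P\}$.
\end{theorem}

In $\R^4$ the polygon need not be thin when $b=0$, and the list
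\eqref{eq:topology} is complete.

\begin{theorem}[Hypersurfaces in $\R^4$]\label{thm:four}
Let $n=3$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Let $\bn_1,\dots,\bn_k$, $k\geq3$, be distinct unit vectors in a
$2$-plane, and let $m_1,\dots,m_k>0$. There is a $k$-noid with these axes
and masses if and only if $\sum_im_i\bn_i=0$. It can then be chosen real
analytic and diffeomorphic to $\Sph^3$ minus $k$ points.
\item For $k\geq3$, a three-manifold can be immersed as a $k$-noid with
nowhere vanishing mean curvature if and only if it has the
form~\eqref{eq:topology}.
\end{enumerate}
\end{theorem}

\begin{remark}
Three balanced axes are always coplanar. Hence three positive numbers are
the masses of a $3$-noid in $\R^4$ with distinct axes exactly when they
satisfy the strict triangle inequalities. Our examples have nonparallel
ends and are not embedded. We do not claim uniqueness.
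\end{remark}

\noindent\emph{Strategy of the proof.}
We seek hypersurfaces in $\R^2\times\R^{n-1}$ invariant under $O(n-1)$.
Lemma~\ref{lem:dual} produces them from spacelike graphs over planar
domains. It plays the role of Calabi's correspondence~\cite{Calabi} between
minimal and maximal graphs. A Legendre transform turns the dual equation
into an equation
\[
\det\bigl(D^2u+a(u)I\bigr)=f(u,Du)
\]
on a convex polygon. The sides become the ends, and the vertices become
arcs of fixed points of $O(n-1)$. Convexity gives a global curvature
pinching, so a viscosity solution is enough. Each prescribed interior zero
of $u$ creates a handle, provided that a weighted centroid of the
subdifferential there vanishes. We locate these zeros by a fixed point
argument. The use of a flux polygon comes from~\cite{CR}, and the idea of
closing periods by moving an interior singular point comes
from~\cite{Mazet}.

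Section~\ref{sec:rep} gives the reduction, and Section~\ref{sec:dir} solves
the Dirichlet problem. Sections~\ref{sec:global} and~\ref{sec:period} prove
Theorem~\ref{thm:main}. Section~\ref{sec:test} proves the necessary
conditions and Theorem~\ref{thm:four}, and Section~\ref{sec:questions}
lists some open questions.

\section{Duality and the equation on a polygon}\label{sec:rep}

We put $q=n-2$, $\gamma=2/(n+1)$ and $c_n=(n-1)(n-2)/2$.

\subsection{The dual equation}

For a smooth function $Z(y)>0$ on a planar domain with $|DZ|<1$, set
\begin{gather*}
\xi=DZ,\qquad \eta=\sqrt{1-|\xi|^2},\qquad h=I-\xi\otimes\xi,\qquad
B=h+ZD^2Z,\\
r=(Z/\eta)^{1/q},\qquad \varrho=r/\eta .
\end{gather*}

\begin{lemma}[Duality]\label{lem:dual}
Suppose that
\begin{equation}\label{eq:dual}
\det B=\frac{2q}{q+1}\,\eta^2,\qquad 0<B\leq2h.
\end{equation}
Then the $\R^2$-valued form $\frac{\varrho}{qZ}B\,\dd y$ is closed. If $x$
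is a local primitive, then $F(y,\omega)=(x,r\omega)$,
$\omega\in\Sph^{n-2}$, is a scalar-flat immersion with normal
$(-\xi,\eta\omega)$ and $H>0$. Its principal curvatures are $1/\varrho$,
taken $q$ times, and the curvatures $\kappa_1,\kappa_2$ of the profile
surface $X=(x,r)$ in $\R^3$. These satisfy
\begin{equation}\label{eq:pinch}
(\varrho\kappa_1+q)(\varrho\kappa_2+q)=\frac{q(q+1)}2,\qquad
-\frac q2\leq\varrho\kappa_i\leq1.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dr}
\xi\cdot B\,\dd y=\eta^2\dd Z-Z\eta\,\dd\eta=q\eta^2Z\,\dd\log r.
\end{equation}
The given form is $q^{-1}r^{q+1}\theta$, where
$\theta=Z^{-2}B\,\dd y=Z^{-2}\dd y+\dd(\xi/Z)$. Since
$(\xi\cdot B\,\dd y)\wedge B\,\dd y=\det B\;\dd Z\wedge\dd y$,
\[
\dd(r^{q+1}\theta)=\frac{r^{q+1}}{Z^3}
\left(\frac{(q+1)\det B}{q\eta^2}-2\right)\dd Z\wedge\dd y=0.
\]
The map $x$ is a local diffeomorphism, and \eqref{eq:dr} says that
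$\xi\cdot\dd x=\eta\,\dd r$. This gives the normal and the curvature
$\eta/r$ of the orbits. From $\dd\xi=Z^{-1}(B-h)\,\dd y$ we get
\[
-\dd\xi=\frac q\varrho\,(hB^{-1}-I)\,\dd x.
\]
The eigenvalues of $hB^{-1}$ are at least $1/2$ and have product
$(q+1)/(2q)$, which is~\eqref{eq:pinch}. Finally,
$\varrho^2\sigma_2(A)=(\varrho\kappa_1+q)(\varrho\kappa_2+q)-q(q+1)/2=0$
and $n\varrho H\geq\sqrt{2q(q+1)}-q>0$.
\end{proof}

\subsection{The Dirichlet problem}

For $u>0$ define $t=t(u)$, $a$ and $f$ by
\[
u=\frac n{n+1}t^{n+1},\qquad a(u)=\frac{t^{1-n}}n,\qquad
f(u,p)=c_n\,a(u)^2\Bigl(1+\frac{|p|^2}{t^2}\Bigr).
\]
Both $a$ and $f$ are strictly decreasing in $u$. The function $a$ is a
constant multiple of $u^{\gamma-1}$, and for bounded $u$,
\begin{equation}\label{eq:fbound}
f(u,p)\leq Cu^{\gamma-2}(1+|p|^2).
\end{equation}
The equation $U''+a(U)=0$ has a positive concave solution on $(0,L)$ which
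vanishes at both endpoints. We call it the \emph{profile} of the interval.
It is found from the first integral
\begin{equation}\label{eq:first}
(U')^2+t(U)^2=\mu(L)^2,\qquad \mu(L)=(L/L_n)^{1/n},\qquad
L_n=n\int_0^\pi\sin^n\theta\,\dd\theta.
\end{equation}
Since $a$ decreases, the profile lies above every function which vanishes
at the endpoints and satisfies $u''+a(u)\geq0$. For the same reason it
increases with the interval.

A \emph{marked polygon} $(P,S)$ is a compact convex polygon together with a
set $S$ consisting of its vertices and finitely many interior points. Put
$\Omega=\inte P\setminus S$ and $d_S=\operatorname{dist}(\cdot,S)$. Let $U$
be the function on $\partial P$ given on each side by its profile. We
consider
\begin{equation}\label{eq:MA}
\det\bigl(D^2u+a(u)I\bigr)=f(u,Du)\ \text{ in }\Omega,\qquad
u=U\ \text{ on }\partial P,\qquad u=0\ \text{ on }S,
\end{equation}
in the viscosity sense~\cite{CIL}. For a subsolution, every test function
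$\phi$ touching from above satisfies $D^2\phi+aI\geq0$ and
$\det(D^2\phi+aI)\geq f$. For a supersolution, no test function touching
from below satisfies both inequalities strictly. A \emph{solution} of
\eqref{eq:MA} is always required to be continuous on $P$ and to satisfy
\begin{equation}\label{eq:lower}
u\geq c\,d_S\quad\text{for some }c>0.
\end{equation}
A \emph{lower barrier} is a subsolution $\ul\in C(P)$ satisfying
\eqref{eq:lower}, with $\ul\leq U$ on $\partial P$ and $\ul=0$ on $S$.

If $u\in C(P)$ satisfies \eqref{eq:lower} and $D^2u+a(u)I\geq0$, then
$D^2u\geq-Cd_S^{\gamma-1}I$. Hence
\begin{equation}\label{eq:convex}
u+\chi\ \text{ is convex on }P,\qquad
\chi=C(n,c)\sum_{e\in S}|z-e|^{1+\gamma}.
\end{equation}
Since $\chi$ is $C^1$, the subdifferential of $u$ relative to $P$ is
$\partial u=\partial(u+\chi)-D\chi$. For a solution and $e\in S$, the
closed convex set $K_e=\partial u(e)$ contains the disc $|p|\leq c$. It is
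compact if $e$ is interior. If $e$ is a vertex, its recession cone is the
normal cone of $P$ at $e$.

\subsection{The Legendre transform}

\begin{lemma}\label{lem:legendre}
Let $u$ solve \eqref{eq:MA}, write $t=t(u(z))$, and define $Z\geq0$ by
\[
Z(y)^2=\min_{z\in P}\bigl(|y-z|^2+t^{2n}\bigr),\qquad y\in\R^2.
\]
The minimizer $z(y)$ is unique. On $\Sigma=\{y:z(y)\notin S\}$, the
function $Z$ is positive and analytic, $|DZ|<1$, and \eqref{eq:dual} holds.
The relation $y=z+t^{n-1}p$ identifies $\Sigma$ homeomorphically with
$\{(z,p):z\in P\setminus S,\ p\in\partial u(z)\}$, and
\begin{equation}\label{eq:pt}
(\xi,\eta)=\frac{(p,t)}{|(p,t)|},\qquad \varrho=|(p,t)|^{n/q}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=\frac12(|z|^2+t^{2n})$ and $G=I+t^{-2}p\otimes p$. For a
second-order jet with $Du=p$, the chain rule gives
\begin{equation}\label{eq:chain}
D\varphi=z+t^{n-1}p,\qquad
nD^2\varphi-(n-1)G=a^{-1}(D^2u+aI).
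\end{equation}
If $z\notin S$ and $p\in\partial u(z)$, semiconvexity gives
\[
u(z')\geq u(z)+p\cdot(z'-z)-\tfrac12a(u(z))|z'-z|^2-o(|z'-z|^2).
\]
Thus $\varphi$ is bounded below at $z$, to second order, by a quadratic
with Hessian $\frac{n-1}nG$. In particular $\varphi$ is uniformly convex,
and its Legendre transform $\psi=\frac12(|y|^2-Z^2)$ is $C^{1,1}$ with
$D\psi=z(y)$. The first identity in \eqref{eq:chain}, applied to
subdifferentials, gives the description of $\Sigma$. Since $\xi=(y-z)/Z$,
we obtain \eqref{eq:pt}, $G=h^{-1}$ and $B=2h-D^2\psi$.

Let $\psi$ be twice differentiable at $y\in\Sigma$, and let
$\lambda_1\leq\lambda_2$ be the eigenvalues of $h^{-1}D^2\psi$. The lower
quadratic bound gives $0\leq\lambda_i\leq n/(n-1)$. We claim that, almost
everywhere,
\begin{equation}\label{eq:eigen}
\bigl(n-(n-1)\lambda_1\bigr)\bigl(n-(n-1)\lambda_2\bigr)
=c_n\lambda_1\lambda_2.
\end{equation}
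Suppose first that $z(y)\in\Omega$. If $\lambda_1>0$, then $\varphi$ is
twice differentiable at $z(y)$ with Hessian $(D^2\psi)^{-1}$, and
\eqref{eq:eigen} follows from \eqref{eq:MA} and~\eqref{eq:chain}. If
$\lambda_1=0$, then for each $\varepsilon>0$ a quadratic with Hessian
$(D^2\psi+\varepsilon h)^{-1}$ touches $\varphi$ from below. As
$\varepsilon\to0$, this contradicts the supersolution property unless
$\lambda_2=n/(n-1)$. So \eqref{eq:eigen} holds again. On the set where
$z(y)$ lies in an open side with unit tangent $T$, the function $\psi$
agrees with the Legendre transform of the restriction of $\varphi$ to that
side. Their Hessians agree almost everywhere on this set. Since
$\varphi_{TT}=\frac{n-1}nG(T,T)$ on the side, we get $\lambda_1=0$ and
$\lambda_2=n/(n-1)$. This proves the claim.

Expanding \eqref{eq:eigen} gives $(2-\lambda_1)(2-\lambda_2)=2q/(q+1)$.
Thus $Z\in C^{1,1}_{\rm loc}(\Sigma)$ satisfies \eqref{eq:dual} almost
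everywhere. In terms of $\sqrt{\det B}$ this is a concave equation with
locally Lipschitz coefficients, and it is locally uniformly elliptic
because $\frac q{q+1}h\leq B\leq2h$. Solutions of such equations satisfy
interior $C^{2,\alpha}$ estimates~\cite[Theorems~6.6 and~8.1]{CC}. Hence
$Z$ is smooth, and therefore analytic.
\end{proof}

\section{Barriers and existence}\label{sec:dir}

\subsection{The frozen problem}

The dependence of $f$ on $u$ has the wrong sign for the comparison
principle. We therefore fix $v\in C(P)$ with $v\geq c\,d_S$ and first
consider
\begin{equation}\label{eq:frozen}
\det\bigl(D^2u+a(u)I\bigr)=f(v,Du).
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $O\subset\Omega$ be open, and let $u,W\in C(\overline O)$ be locally
Lipschitz in $O$. Suppose that $u$ is a positive supersolution of
\eqref{eq:frozen} and that $W$ is a subsolution where it is positive. If
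$W\leq u$ on $\partial O$, then $W\leq u$ in $O$.
\end{lemma}

\begin{proof}
Otherwise $W-u$ has a positive maximum. Doubling the variables
\cite[Theorem~3.2]{CIL} gives points $z',z''$ tending to a maximum point, a
common bounded gradient $p$, and Hessians $Y'\leq Y''$ for $W$ and $u$.
Since $a(u(z''))-a(W(z'))\geq\varepsilon>0$, the matrix $Y''+a(u(z''))I$ is
positive, and the square root of its determinant is at least
$\sqrt{f(v(z'),p)}+\varepsilon$. This contradicts the supersolution
property when $z'$ and $z''$ are close.
\end{proof}

\begin{lemma}[Conical barriers]\label{lem:cone}
Let $c,\varepsilon>0$, $p\in\R^2$ and $s=|z-e|$. For $\Lambda$ large and
then $\rho$ small, the convex function
\[
W=p\cdot(z-e)+\varepsilon s+\Lambda s^{1+\gamma}
\]
satisfies $\det D^2W>f(cs,DW)$ and $\Lambda s^\gamma\leq\varepsilon$ for
$0<s\leq\rho$. The choices are locally uniform in $(c,\varepsilon,p)$.
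\end{lemma}

\begin{proof}
We have $\det D^2W\geq\varepsilon\Lambda\gamma s^{\gamma-2}$, and
$|DW|\leq|p|+3\varepsilon$ where $\Lambda s^\gamma\leq\varepsilon$. Now
use~\eqref{eq:fbound}.
\end{proof}

\begin{proposition}\label{prop:frozen}
Let $\ul$ be a lower barrier and let $v\geq\ul$ be continuous.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Equation \eqref{eq:frozen}, with the boundary conditions of
\eqref{eq:MA}, has a unique solution $u$, and $u\geq\ul$.
\item Let $s$ be arclength along a side and $s'$ the inward normal
coordinate. There are $\theta,\lambda>0$ such that
\begin{equation}\label{eq:side}
u\geq U(s)\Bigl(1-\Bigl(\frac{s'}{\lambda U(s)}\Bigr)^\theta\Bigr)
\qquad\text{for }0\leq s'<\lambda U(s).
\end{equation}
\item Fix $P$ and $c$, and keep the interior marked points a fixed distance
from each other and from $\partial P$. Then the solutions form a precompact
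subset of $C(P)$. Moreover, $u$ and the sets $K_e$ at interior marked
points depend continuously on $(v,S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be the supremum of all continuous subsolutions of
\eqref{eq:frozen} which are at least $\ul$, vanish on $S$, and are at most
$U$ on $\partial P$. This class contains $\ul$, because
$f(v,\cdot)\leq f(\ul,\cdot)$. By \eqref{eq:convex}, $u+\chi$ is bounded,
convex and lower semicontinuous on a polygon, so it is continuous
\cite[Theorem~10.2]{Rock}. Perron's argument \cite[Section~4]{CIL} shows
that $u$ solves~\eqref{eq:frozen} in $\Omega$.

Write the right side of \eqref{eq:side} as $W=U(1-\zeta)$, and put
$\Theta=U\zeta/s'\geq1/\lambda$. For $0<\theta<1$ the function $U\zeta$ is
concave in $(s,s')$, and $a(W)\geq a(U)(1+\zeta/2)$. Hence $D^2W+a(W)I$ is
nonnegative and
\[
\det\bigl(D^2W+a(W)I\bigr)\geq\bigl(a(W)-a(U)\bigr)W_{s's'}
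\geq\frac{\theta(1-\theta)}2\,\frac{a(U)}U\,\Theta^2.
\]
For small $\lambda$ the region in \eqref{eq:side} lies in $P$, and there
$v\geq c'U(s)$ with $c'$ independent of $\lambda$. By \eqref{eq:fbound},
$f(v,DW)\leq Ca(U)U^{-1}(1+\theta^2\Theta^2)$. Thus $W$ is a subsolution if
we take first $\theta$ and then $\lambda$ small. Extend it by zero. Then
$\max(W,\ul)$ belongs to the Perron class, which proves \eqref{eq:side} and
$u=U$ on $\partial P$. Uniqueness follows from Lemma~\ref{lem:comp}.

In (iii), the convex functions $u+\chi$ are uniformly bounded, so they are
equicontinuous in the interior. At $\partial P$ they are controlled from
above by convexity, and from below by \eqref{eq:side} and $u\geq0$. This
gives precompactness. Stability of viscosity solutions and uniqueness give
continuous dependence of $u$.

Finally let $u_j\to u$ and $e_j\to e$. Limits of points of $K_{e_j}$ lie in
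$K_e$. Conversely, if $p\in\inte K_e$, then
$u\geq p\cdot(z-e)+3\varepsilon|z-e|$ near $e$ for some $\varepsilon>0$.
For large $j$, the barrier of Lemma~\ref{lem:cone} centered at $e_j$ lies
below $u_j$ on a circle of fixed small radius. By Lemma~\ref{lem:comp} it
lies below $u_j$ inside, so $p\in K_{e_j}$. Hence $K_{e_j}\to K_e$ in the
Hausdorff distance.
\end{proof}

Let $\mathcal T_S(v)$, for $v\in C(P)$, be the solution with coefficient
$\max(v,\ul)$. By Schauder's theorem $\mathcal T_S$ has a fixed point. It
is at least $\ul$, so it solves~\eqref{eq:MA}. Thus \emph{\eqref{eq:MA} is
solvable if and only if it has a lower barrier}. Every solution satisfies
\eqref{eq:side}, since it is its own lower barrier.

\subsection{Lower barriers}

\begin{lemma}\label{lem:three}
If $n=3$, every marked polygon has a lower barrier.
\end{lemma}

\begin{proof}
Here $c_n=1$ and $a/t^2=1/(4u)$, so the determinant inequality reads
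\[
\Delta u-\frac{|Du|^2}{4u}+\frac{\det D^2u}{a(u)}\geq0.
\]
Let $w=\exp(|z|^2)\prod_{e\in S}|z-e|$. Then $\Delta w=|Dw|^2/w+4w$, and
hence $\Delta w-|Dw|^2/(4w)\geq c'/d_S$. Near $S$, the matrix $D^2w$ is a
rank-one matrix of size $O(1/d_S)$ plus a bounded matrix. Therefore
$|\det D^2w|\leq C/d_S$. It follows that $\ul=\varepsilon w$ satisfies the
inequality for small $\varepsilon$. The matrix $D^2\ul+aI$ has positive
trace and determinant, and $\varepsilon w\leq U$ on $\partial P$.
\end{proof}

\begin{lemma}[Thin polygons]\label{lem:thin}
Let $n\geq3$, and fix $P$ and $\varepsilon>0$. There is $c>0$ such that the
following holds for all small $\delta$. Every marking $S$ of $P_\delta$
whose first coordinates are $\varepsilon$-separated has a lower barrier
$\ul\geq c\,d_S$, depending continuously on $S$. If the horizontal gaps to
the left and right of an interior marked point $e$ are $\ell_-$ and
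$\ell_+$, then $\partial\ul(e)$ is the disc with diameter
$[-\mu(\ell_-)/3,\mu(\ell_+)/3]\times\{0\}$.
\end{lemma}

\begin{proof}
Order the marked points $e_0,\dots,e_N$ by their first coordinates $s_j$.
Put $\mu_j=\mu(s_{j+1}-s_j)$, $\mu_{-1}=\mu_0$ and $\mu_N=\mu_{N-1}$. By
Lemma~\ref{lem:cone}, for large $\Lambda$ the function
\[
W_j=\frac{\mu_j-\mu_{j-1}}6(z_1-s_j)+\frac{\mu_j+\mu_{j-1}}6|z-e_j|
+\Lambda|z-e_j|^{1+\gamma}
\]
is a strict subsolution of \eqref{eq:MA} on a punctured disc of fixed
radius about $e_j$.

Suppose first that all $e_j$ lie on the $z_1$-axis. Let $V$ equal the
profile on each $[s_j,s_{j+1}]$. For small $\lambda$ there is a function
$w(z_1)$, smooth away from the $s_j$, such that
\[
w=W_j(\cdot,0)\ \text{ for }|z_1-s_j|\leq3\lambda,\qquad
\tfrac14V\leq w\leq\tfrac12V,\qquad w''\geq-\tfrac12a(V).
\]
Indeed, interpolate between the second derivatives of $W_j(\cdot,0)$ and
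$V/3$ on $3\lambda\leq|z_1-s_j|\leq4\lambda$. This changes $V''/3$ by
$O(\lambda^\gamma)$ in $L^1$. A smooth correction of the same order,
supported in the middle third of each gap, restores the values and slopes
at its endpoints.

Take cutoffs $\zeta_1,\zeta_2$ of $|z_1-s_j|$ such that $\zeta_1$ falls
from $1$ to $0$ on $[2\lambda,3\lambda]$ and $\zeta_2$ rises from $0$ to
$1$ on $[\lambda,2\lambda]$. Where $s_j$ is the closest of the first
coordinates, define
\[
\ul=\zeta_1W_j+(1-\zeta_1)w+\Lambda'\zeta_2z_2^2.
\]
On the axis, $\ul=w$, $\ul_{12}=0$ and $\ul_{11}+a(\ul)>0$. For large
$\Lambda'$, the function $\ul$ is therefore a strict subsolution at all
points of the axis at distance at least $\lambda$ from the $e_j$.

All constants are uniform in the $s_j$, and $w$ can be chosen to depend
continuously on them. For small $\delta$, the same formula with the actual
points $e_j$ is thus a subsolution on $P_\delta$. It equals $W_j$ near
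$e_j$, which gives \eqref{eq:lower} and the subdifferential. Each side of
$P_\delta$ projects onto a union of gaps, so its profile converges to a
function at least $V$ as $\delta\to0$. This gives $\ul\leq U$ away from the
endpoints of the side. Near the endpoints the inequality follows by
comparing slopes.
\end{proof}

\section{The global hypersurface}\label{sec:global}

For a compact convex set $K$ with $0\in\inte K$ and radial function
$\rho_K$, put
\[
\Pi(K)=\int_{\Sph^1}\rho_K(\omega)^{n/q}\,\omega\,\dd\omega
=\frac nq\int_K|p|^{n/q-3}\,p\,\dd p.
\]

\begin{proposition}\label{prop:global}
Let $u$ solve \eqref{eq:MA} on a $k$-gon with $b$ interior marked points,
and suppose that $\Pi(K_e)=0$ at each of these points. Then the
hypersurface given by Lemmas~\ref{lem:dual} and~\ref{lem:legendre} extends
to an analytic $k$-noid with $H>0$, of the form~\eqref{eq:topology}. A side
of length $L$ with outer normal $\bn$ gives an end with axis $\bn$ and mass
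$L/(2L_n)$.
\end{proposition}

The proof occupies this section. Until its last step, $\nu=(-\xi,\eta)$ and
$A$ refer to the profile surface $X$, which is locally defined up to
horizontal translations.

\subsection{Topology and limits at infinity}

By \eqref{eq:convex}, the map $(z,p)\mapsto z+p+D\chi(z)$ is a
homeomorphism from the graph of $\partial u$ onto $\R^2$
\cite[Corollary~31.5.1]{Rock}. It sends the sets $\{e\}\times K_e$ to
disjoint translates of the $K_e$. Remove their interiors from the graph,
and call the result $\Sb$. This is a closed disc with $b$ holes and with
$k$ points of its outer boundary deleted. Its interior is $\Sigma$.

By \eqref{eq:pt}, the functions $\nu$, $\varrho$ and $r=\varrho\eta$ extend
continuously to $\Sb$. The function $\varrho$ is positive and tends to
infinity at the ends, and $r$ vanishes exactly on $\partial\Sb$. Since
$0\in\inte K_e$, the map $\nu$ is injective on each component of
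$\partial\Sb$.

\begin{lemma}\label{lem:infinity}
The ends of $\Sb$ correspond bijectively to the sides of $P$. Let a side
have length $L$, unit tangent $T$ and outer normal $\bn$. At the
corresponding end,
\begin{equation}\label{eq:limits}
p/|p|\to\bn,\qquad (p\cdot T)^2+t^2\to\mu(L)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence in $\Sb$ with $|p|\to\infty$. After passing to a
subsequence, $z\to z_\infty$ and $p/|p|$ converges. Since $u$ is bounded,
the limit direction lies in the normal cone of $P$ at $z_\infty$. In
particular $z_\infty\in\partial P$.

Suppose that $z_\infty=e$ is a vertex. Let $T_1,T_2$ be the directions of
the sides issuing from $e$, and let $\mu_1,\mu_2$ be the initial slopes of
their profiles. We may assume that both $p\cdot T_i$ converge in
$[-\infty,\infty]$. We claim that $\lim p\cdot T_i\geq\mu_i$ for some $i$.
Let $u'(v)\geq0$ be the directional derivative of $u$ at $e$. By
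\eqref{eq:side}, $\liminf_{v\to T_i}u'(v)\geq\mu_i$. If the claim fails,
there is $\varepsilon>0$ such that eventually
$p\cdot v\leq u'(v)-\varepsilon$ for unit vectors $v$ of the tangent cone
near $T_1$ or $T_2$. For the other unit vectors of the cone,
$p\cdot v\to-\infty$ uniformly. Hence $K_e$ contains the disc of radius
$\varepsilon$ about $p$. If $z=e$, this contradicts $p\in\partial K_e$. If
$z\neq e$ is close to $e$, it contradicts the monotonicity of
$\partial(u+\chi)$. This proves the claim, which forces $p/|p|$ to converge
to the normal of that side.

In all cases, then, $p/|p|\to\bn$ for a side containing $z_\infty$. Put
$\tilde p=p+D\chi(z)$. For $z'$ on this side, both $\tilde p\cdot\bn$ and
$(z'-z)\cdot\bn$ are nonnegative, so
\[
(u+\chi)(z')\geq(u+\chi)(z)+(\tilde p\cdot T)\,\bigl((z'-z)\cdot T\bigr).
\]
If $z_\infty$ is not a vertex, this gives $p\cdot T\to U'(z_\infty)$. If it
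is a vertex, it gives $\lim p\cdot T_i\leq\mu_i$, and hence equality. Now
\eqref{eq:first} gives \eqref{eq:limits} along the subsequence.

The set of normals is finite, so each end has a single limit normal. Every
normal occurs as a limit along some $\partial K_e$, and there are $k$ ends.
\end{proof}

\subsection{A local derivative estimate}

By \eqref{eq:pinch}, $|A|\leq C\eta/r$. Hence $\log r$ and $\log\eta$ are
Lipschitz for the metric $|\dd X|^2/r^2$. By \eqref{eq:pt}, along a path of
finite length $|p|$ stays bounded and $t$ stays away from zero. This metric
is therefore complete on $\Sigma$.

Fix $Q\in\Sigma$, put $\eta_0=\eta(Q)$, and dilate by $1/r(Q)$. A
neighborhood of $Q$ becomes the graph of $\eta_0w$ over a disc of fixed
radius in the tangent plane, with $\|w\|_{C^2}\leq C$. The function
$\eta/\eta_0$ is a smooth function of $Dw$, uniformly in $\eta_0\in(0,1]$.
Thus \eqref{eq:pinch} is a concave, uniformly elliptic equation for $w$
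with uniformly smooth coefficients. On a smaller disc $D_Q$ of fixed
radius, the interior estimates give $\|w\|_{C^4}\leq C$.

Consequently $\log\varrho$ has bounded second derivatives on $D_Q$. The
same holds for $\log\sigma$, where $\sigma\geq\eta$ is the length of the
component of $\nu$ orthogonal to a fixed horizontal vector. By
interpolation, any fixed linear combination $\phi$ of these two functions
satisfies
\begin{equation}\label{eq:interp}
\operatorname{osc}_{D_Q}\phi\to0\quad\Longrightarrow\quad
r|\nabla\phi|(Q)\to0.
\end{equation}
We will also use the identity
\begin{equation}\label{eq:gradrho}
r\nabla\log\varrho=(I-\varrho A)\nabla r,
\end{equation}
which follows from $\nabla\eta=A\nabla r$.

\subsection{Regularity on the fixed set and the periods}

Let $Q_0\in\partial\Sb$ and $\nu_0=\nu(Q_0)$. Take a small compact
half-disc neighborhood $D$ of $Q_0$. On $D\cap\Sigma$ the curvature is
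bounded, and the projection $\pi$ of $X$ to $\nu_0^\perp$ is a local
diffeomorphism with uniformly bounded inverse differential. On the relative
frontier of $D$ we have $\nu\neq\nu_0$. Hence a path in $\Sigma$ starting
near $Q_0$ needs a definite length to leave $D$.

This holds for every $D$, so $D_Q$ shrinks to $Q_0$ as $Q\to Q_0$. By
\eqref{eq:interp} and \eqref{eq:gradrho}, $(I-\varrho A)\nabla r\to0$,
while $|\nabla r|\to1$. By \eqref{eq:pinch}, $\varrho A$ has a limit at
$Q_0$, with eigenvalue $1$ in the vertical direction and $-q/2$ in the
horizontal direction. The same is true at every boundary point.

Take $Q$ near $Q_0$. Short paths in the half-plane $\{r>0\}$ of
$\nu_0^\perp$ lift under $\pi$. Thus $\pi$ has an inverse branch $\iota$
through $Q$, defined on a half-disc centered at the foot of $\pi(Q)$, with
radius independent of $Q$. Over it the profile is a graph $w(s,r)$ with
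bounded Hessian. The map $\nu\circ\iota$ is Lipschitz and $\nu$ is
injective on $D\cap\partial\Sb$, so $\iota$ extends continuously to the
diameter.

The limits of $\nu$ and $A$ now show that $w(s,|x'|)$,
$x'\in\R^{n-1}$, is $C^2$ across $x'=0$. There its principal curvatures are
$\varrho^{-1}(1,\dots,1,-q/2)$, so $P_1>0$ and $H>0$. The equation $R=0$ is
elliptic at these points, and the graph is analytic. Along the diameter the
profile has curvature $-q/(2\varrho)\neq0$. Therefore $\iota$ is injective
there and covers an interval of normals of definite size, which contains
$\nu_0$ if $Q$ is close to $Q_0$. By invariance of domain, $\iota$ is a
boundary chart at $Q_0$.

On $\partial\Sb$ we have obtained $\dd x=(2\varrho/q)\,\dd\xi$. By
\eqref{eq:pt}, the period of $\dd x$ around the hole at $e$ is $2/q$ times
a rotation of $\Pi(K_e)$, so it vanishes. Hence $x$ is globally defined.
Rotating $X$ gives an analytic scalar-flat immersion $F$ of
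\[
M=(\Sb\times\Sph^{n-2})/\!\sim,
\]
where the spheres over $\partial\Sb$ are collapsed. For a compact disc with
$b$ holes this construction yields $\#_b(\Sph^1\times\Sph^{n-1})$. Each
deleted boundary point removes one point, so $M$ has the
form~\eqref{eq:topology}.

\subsection{The ends}

Fix an end, with $\bn$ and $\mu=\mu(L)$ as in Lemma~\ref{lem:infinity}.
Write the component of $\nu$ orthogonal to $\bn$ as $\sigma\hat\nu$, with
$|\hat\nu|=1$. By \eqref{eq:pt} and \eqref{eq:limits},
\begin{equation}\label{eq:tilt}
\nu\to-\bn,\qquad \sigma^{n/q}\varrho\to\mu^{n/q}.
\end{equation}
Let $E$ be the vertical unit vector of $\R^3$. We have
$r\nabla\log\sigma=(\hat\nu\cdot E)\,\varrho A\hat\nu^\top$. Let
$(\hat A,\hat\nu)$ be any subsequential limit of $(\varrho A,\hat\nu)$.
Applying \eqref{eq:interp} to $\log(\sigma^{n/q}\varrho)$ and using
\eqref{eq:gradrho}, we find
\[
\hat Av=E,\qquad v=\Bigl(I-\frac nq\hat\nu\otimes\hat\nu\Bigr)E.
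\]
The inverse of $I-\frac nq\hat\nu\otimes\hat\nu$ is
$A_0=I-\frac n2\hat\nu\otimes\hat\nu$. Thus $v\neq0$ and
$(\hat A-A_0)v=0$, so the symmetric $2\times2$ matrix $\hat A-A_0$ is
semidefinite. The matrices $\hat A+qI$ and $A_0+qI$ are positive and have
the same determinant, by~\eqref{eq:pinch}. Hence $\hat A=A_0$. Adding the
orbit directions, we obtain on $M$
\begin{equation}\label{eq:Aend}
\varrho A=I-\frac n2\hat\nu\otimes\hat\nu+o(1).
\end{equation}

On this end of $M$ consider
$\Xi=\mu^{n/q}\sigma^{-2/q}\hat\nu\in\bn^\perp$, and let $F^\perp$ be the
projection of $F$ to $\bn^\perp$. By \eqref{eq:tilt} and \eqref{eq:Aend},
\[
\dd\Xi=(\mu/\sigma)^{n/q}\Bigl(I-\frac nq\hat\nu\otimes\hat\nu\Bigr)
\dd(\sigma\hat\nu)=\bigl(I+o(1)\bigr)\dd F^\perp.
\]
Since $|\Xi|\to\infty$, the map $\Xi$ is a covering over the exterior of a
large ball. This exterior is simply connected and we are on a single end,
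so the covering is a diffeomorphism. The differential of
$F^\perp\circ\Xi^{-1}$ tends to $I$. Therefore the end is a graph over an
exterior domain, and $F^\perp=\Xi+o(|\Xi|)$. Writing $x=F^\perp$, we get
\[
\hat\nu=\hat x+o(1),\qquad \sigma\sim\mu^{n/2}|x|^{1-n/2},\qquad
\varrho^{-1}\sim\mu^{n/2}|x|^{-n/2}.
\]
Together with \eqref{eq:Aend}, this is \eqref{eq:end} with $2m=\mu^n$.
Proposition~\ref{prop:global} is proved.\hfill$\square$

\section{The period problem}\label{sec:period}

\begin{lemma}\label{lem:sign}
Let $K$ be compact and convex with $0\in\inte K$, and let $T$ be a unit
vector. Suppose that $-\alpha T\in K\subset\{p\cdot T\leq\beta\}$, where
$\alpha,\beta>0$ and $4(2\beta/\alpha)^{2/q}<1$. Then $\Pi(K)\cdot T<0$.
\end{lemma}

\begin{proof}
Take $T=(1,0)$, and let $(0,L)\in\partial K$ with $L>0$. By convexity, the
upper half of $K$ contains $[-\alpha/2,0]\times[0,L/2]$, and its part with
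$p_1\geq0$ lies in $[0,\beta]\times[0,2L]$. Put $\theta=2\beta/\alpha<1$.
The map $p\mapsto(-\theta p_1,4p_2)$ sends the first rectangle onto the
second and multiplies $|p|$ by at least $\theta$. Since $n/q\leq3$, the
integral of $|p|^{n/q-3}|p_1|$ over the second rectangle is at most
$4\theta^{2/q}$ times the integral over the first. The lower half is
treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A dilation of $\R^{n+1}$ multiplies all masses by a common factor. By
Proposition~\ref{prop:global}, it suffices to solve \eqref{eq:MA} on
$P_\delta$ with $b$ interior marked points at which $\Pi=0$. For $b=0$ this
follows from Lemma~\ref{lem:thin}. Let $b\geq1$.

\emph{The parameters.}
After a translation and dilation, the two leftmost vertices, which we call
$e_0$ and $e_{b+1}$, have first coordinates $0$ and $1$. Fix $N>1$ with
$4(16N^{-1/n})^{2/q}<1$. Then fix $\varepsilon<N^{-b}/(b+1)$, smaller than
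the horizontal distance between any two vertices. Put
\[
\Delta=\Bigl\{\ell=(\ell_0,\dots,\ell_b):\ \ell_j\geq\varepsilon,\
\textstyle\sum_j\ell_j=1\Bigr\}.
\]
For $\ell\in\Delta$ and $\vartheta\in(0,1)^b$, let $e_j$ be the point with
first coordinate $\ell_0+\dots+\ell_{j-1}$ at relative height $\vartheta_j$
in the vertical chord of $P_\delta$. These points define a marking $S$.
Take $\delta$ small, use the barriers of Lemma~\ref{lem:thin}, and let
$u=\mathcal T_S(v)$ with $v\in C(P_\delta)$ arbitrary. Write
$\Pi^j=\Pi(K_{e_j})$.

\emph{Unequal gaps.}
Suppose that $\ell_{j-1}>N\ell_j$, and let $T$ be the unit vector from
$e_j$ to $e_{j+1}$. For small $\delta$ it is uniformly close to $(1,0)$.
Since $u\geq\ul$, Lemma~\ref{lem:thin} gives
$-\frac14\mu(\ell_{j-1})T\in K_{e_j}$. On the segment $[e_j,e_{j+1}]$, the
function $u$ lies below the profile, so $p\cdot T\leq2\mu(\ell_j)$ on
$K_{e_j}$. Lemma~\ref{lem:sign} gives $\Pi^j\cdot T<0$. Together with the
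reflected argument, this shows that whenever $\Pi^j_2=0$,
\begin{equation}\label{eq:horizontal}
\ell_{j-1}>N\ell_j\ \Longrightarrow\ \Pi_1^j<0,\qquad
\ell_j>N\ell_{j-1}\ \Longrightarrow\ \Pi_1^j>0.
\end{equation}
From now on $\delta$ is fixed.

\emph{Points near a side.}
We claim that $\Pi_2^j\to+\infty$ as $\vartheta_j\to1$, uniformly in $v$
and the other parameters. Let $\bn$ be the outer normal of the upper side
over $[0,1]$. For $\vartheta_j$ near $1$, the polygon contains a half-disc
of fixed radius about $e_j$, bounded by a diameter parallel to this side.
Since $u$ is bounded, $K_{e_j}$ lies in a fixed half-strip with direction
$\bn$. The negative contribution to $\Pi_2^j$ is therefore bounded.

Given $L>0$, apply Lemma~\ref{lem:cone} to
\[
W=L\bn\cdot(z-e_j)+\tfrac c3|z-e_j|+\Lambda|z-e_j|^{1+\gamma}.
\]
Take its radius $\rho<\varepsilon/2$ so small that $U\geq c\rho$ on the
part of $\partial P_\delta$ in $B_\rho(e_j)$. When $e_j$ is close enough to
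the side, $W\leq c\rho\leq u$ on the boundary of
$B_\rho(e_j)\cap P_\delta$. Lemma~\ref{lem:comp} then gives
$L\bn\in K_{e_j}$. Since $K_{e_j}$ also contains the disc $|p|\leq c$, its
radial function is at least $L/2$ on an arc of length comparable to $c/L$
about $\bn$. Thus $\Pi_2^j\geq c'L^{2/q}-C$, which proves the claim.
Similarly, $\Pi_2^j\to-\infty$ as $\vartheta_j\to0$. Fix a closed interval
$J\subset(0,1)$ such that $\Pi_2^j>0$ when $\vartheta_j$ is its upper
endpoint and $\Pi_2^j<0$ when $\vartheta_j$ is its lower endpoint.

\emph{The fixed point.}
Put $\alpha_0=0$ and $\alpha_j=\alpha_{j-1}-\Pi_1^j$. On
$C(P_\delta)\times\Delta\times J^b$ consider the map
\[
(v,\ell,\vartheta)\longmapsto
\Bigl(\mathcal T_S(v),\ \operatorname{pr}_\Delta(\ell+\alpha),\
\bigl(\operatorname{pr}_J(\vartheta_j-\Pi_2^j)\bigr)_j\Bigr),
\]
where $\operatorname{pr}$ is the nearest point projection. By
Proposition~\ref{prop:frozen}, it is continuous and has precompact image.
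Schauder's theorem gives a fixed point, at which $u=v$
solves~\eqref{eq:MA}.

By the choice of $J$, no $\vartheta_j$ is an endpoint, so $\Pi_2^j=0$ for
all $j$. The equation $\ell=\operatorname{pr}_\Delta(\ell+\alpha)$ implies
that $\alpha_j=\max_i\alpha_i$ whenever $\ell_j>\varepsilon$. Suppose that
some gap equals $\varepsilon$. Another gap is at least $1/(b+1)$, so two
adjacent gaps have ratio greater than $N$. The larger of the two exceeds
$\varepsilon$, so its value of $\alpha$ is maximal. By
\eqref{eq:horizontal}, the smaller one has a strictly greater value, a
contradiction. Hence all $\ell_j>\varepsilon$, all $\alpha_j$ are equal,
and $\Pi_1^j=0$ for all $j$.
\end{proof}

\section{Testing the balancing, topology and dimension assumptions}
\label{sec:test}

\subsection{The balancing condition}

\begin{proposition}\label{prop:balance}
Every $k$-noid satisfies $\sum_im_i\bn_i=0$.
\end{proposition}

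\begin{proof}
The Codazzi equation gives $\Div(P_1\nabla F)=-R\nu=0$, so the fluxes
through the ends add up to zero. By \eqref{eq:end}, the flux of a
coordinate function $\phi$ through $\{|x|=\rho\}$ is
\[
\int_{|x|=\rho}(\Delta w\,\delta_{ij}-w_{ij})\,\phi_j\,\hat x_i
+O(\rho^{1-n/2}).
\]
For $\phi=x_j$ the integral vanishes, because
$\Delta w\,\delta_{ij}-w_{ij}=\partial_l(w_l\delta_{ij}-w_i\delta_{lj})$
and the bracket is antisymmetric in $i,l$. For $\phi=w$ it tends to
$2(n-1)|\Sph^{n-1}|\,m$.
\end{proof}

In particular there is no $1$-noid. For two ends, the theorem of
Hounie--Leite~\cite{HL} excludes handles under its hypotheses.

\subsection{The possible topologies in dimension three}

\begin{proposition}\label{prop:top}
A $k$-noid in $\R^4$ with nowhere vanishing mean curvature has the
form~\eqref{eq:topology}.
\end{proposition}

\begin{proof}
Orient $M$ so that $H>0$. On each end $w\to\infty$, and the restriction $Y$
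of $D^2w$ to $Dw^\perp$ is positive far out. Up to positive factors, the
mean and scalar curvatures of the graph are
\[
\Delta w+|Dw|^2\tr Y\qquad\text{and}\qquad\sigma_2(D^2w)+|Dw|^2\det Y.
\]
Replace $w$ far out by $\Phi(w)$, where $\Phi$ is initially the identity
and $\Phi''\geq0$. The first expression stays positive, and the second
becomes
\[
|Dw|^2\bigl(\Phi'\Phi''\tr Y+((\Phi')^4-(\Phi')^2)\det Y\bigr)\geq0.
\]
Near a level where $\Phi''/\Phi'$ is large, the new graph is strictly
convex. Cut it there and close it with a smooth convex cap. The resulting
closed hypersurface has $|A|\leq3H$, so the sum of any two principal
curvatures is nonnegative. By Huisken--Sinestrari \cite[Corollary~1.2]{HS},
a closed two-convex immersed hypersurface in $\R^4$ is diffeomorphic to
$\Sph^3$ or to a connected sum of copies of $\Sph^1\times\Sph^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
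In (i), necessity is Proposition~\ref{prop:balance}. Conversely, balanced
data determine a convex $k$-gon with outer normals $\bn_i$ and side lengths
$2L_3m_i$. Mark only its vertices. By Lemma~\ref{lem:three}, problem
\eqref{eq:MA} has a solution, and Proposition~\ref{prop:global} applies
with $b=0$. Part (ii) follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:top}.
\end{proof}

\subsection{The role of the dimension}

\begin{example}[Failure of Lemma~\ref{lem:three} for $n\geq4$]
Let $n\geq4$ and mark only the vertices. If \eqref{eq:MA} is solvable, then
the inradius $\rho$ of $P$ is at most $C(n)$ times its longest side $L$. In
particular, there is no solution on a regular $k$-gon when $k$ is large.
\end{example}

\begin{proof}[Verification]
The arithmetic--geometric mean inequality gives
$\Delta u\geq2(\sqrt{c_n}-1)a(u)>0$. Hence $u\leq u_*=\max U$. Comparison
with a quadratic on an inscribed disc gives
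\[
\frac{\sqrt{c_n}-1}2\,\rho^2\leq\frac{u_*}{a(u_*)}
=\frac{n^2}{n+1}\Bigl(\frac L{L_n}\Bigr)^2.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}

All our examples are invariant under $O(n-1)$, so their axes are coplanar.
Does Theorem~\ref{thm:four}(i) hold without coplanarity? Is a simply
connected $3$-noid in $\R^4$ determined by its masses? For $n\geq4$, the
last example restricts our construction, but we do not know which masses
and axes occur for general $k$-noids.

\begin{thebibliography}{99}\small
\bibitem{CC} L.~A. Caffarelli and X.~Cabr\'e, \emph{Fully Nonlinear
Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{Calabi} E.~Calabi, Examples of Bernstein problems for some
nonlinear equations, \emph{Proc. Sympos. Pure Math.} 15 (1970), 223--230.
\bibitem{CR} C.~Cos\'in and A.~Ros, A Plateau problem at infinity for
properly immersed minimal surfaces with finite total curvature,
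\emph{Indiana Univ. Math. J.} 50 (2001), 847--879.
\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to
viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{FP} S.~Fakhi and F.~Pacard, Existence of complete minimal
hypersurfaces with finite total curvature, \emph{Manuscripta Math.} 103
(2000), 465--512.
\bibitem{HL} J.~Hounie and M.~L. Leite, Two-ended hypersurfaces with zero
scalar curvature, \emph{Indiana Univ. Math. J.} 48 (1999), 867--882.
\bibitem{HS} G.~Huisken and C.~Sinestrari, Mean curvature flow with
surgeries of two-convex hypersurfaces, \emph{Invent. Math.} 175 (2009),
137--221.
\bibitem{JM} L.~P. Jorge and W.~H. Meeks III, The topology of complete
minimal surfaces of finite total Gaussian curvature, \emph{Topology} 22
(1983), 203--221.
\bibitem{LXZ} Y.~Li, X.~Xu and J.~Zhou, The complete hyper-surfaces with
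zero scalar curvature in $\R^{n+1}$, \emph{Ann. Global Anal. Geom.} 44
(2013).
\bibitem{LS} J.~H.~S. de Lira and M.~Soret, Examples of scalar-flat
hypersurfaces in $\R^{n+1}$, arXiv:0812.2644.
\bibitem{Mazet} L.~Mazet, The Plateau problem at infinity for horizontal
ends and genus 1, \emph{Indiana Univ. Math. J.} 55 (2006), 15--64.
\bibitem{Palmas} O.~Palmas, $O(2)\times O(2)$-invariant hypersurfaces with
zero scalar curvature, \emph{Arch. Math.} 74 (2000).
\bibitem{Rock} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton Univ.
Press, 1970.
\bibitem{Sato} J.~Sato, Stability of $O(p+1)\times O(p+1)$-invariant
hypersurfaces with zero scalar curvature in Euclidean space, \emph{Ann.
Global Anal. Geom.} 22 (2002).
\bibitem{Zhou1} J.~Zhou, Total mean curvature gaps for scalar-flat
hypersurfaces, arXiv:2610.24653.
\bibitem{Zhou2} J.~Zhou, Smooth compactification and sharp topological
bounds for complete Euclidean immersions with finite total curvature,
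arXiv:2612.22492.
\end{thebibliography}

\end{document}
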